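\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\boldc}{\mathbf{c}}

\title{\scshape Large monochromatic components in complete hypergraphs without designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lichev and Luo determined, up to a factor tending to $1$ as $r$ grows, how large a monochromatic $t$-tight component must appear in an $r$-edge-coloring of a complete $k$-uniform hypergraph. Their upper bound rests on Keevash's existence theorem for designs and on the Pippenger--Spencer theorem. We give a short elementary proof of their result that uses neither. Each edge is colored by the leading coefficients of a random interpolating polynomial, and a sparse set of edges is then recolored greedily. We also include a self-contained proof of the matching lower bound.
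\end{abstract}

\section{Introduction}

By a theorem of Gy\'arf\'as~\cite{Gya77}, however the edges of $K_n$ are colored with $r\ge 2$ colors, some monochromatic component has at least $\frac{n}{r-1}$ vertices. Affine planes show that this cannot be improved for infinitely many $r$. F\"uredi and Gy\'arf\'as~\cite{FG91} extended both statements to complete hypergraphs, with affine spaces in place of planes. For graphs, the version in which a component is measured by its number of edges was taken up by Conlon and Tyomkyn~\cite{CT21} and pursued in~\cite{CLT22,FL25}.

Lichev and Luo~\cite{LL23} brought these questions together. They regard two edges of a $k$-uniform hypergraph as adjacent when they share at least $t$ vertices, and they measure a component by the number of $s$-sets that its edges cover. Their main result solves the resulting problem asymptotically in the number of colors, for all $k$, $t$ and $s$. The hard part is to construct a coloring with small components. For this they take a Steiner system, supplied by Keevash's theorem~\cite{Kee14}, and color its blocks using the theorem of Pippenger and Spencer~\cite{PS89}, which is proved by the nibble method. We are not aware of another proof in the literature.

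Here we give a direct construction. Besides polynomial interpolation, it requires only the inequalities of Chernoff and McDiarmid and the fact that the ratio of consecutive primes tends to $1$.

\subsection{Notation and terminology}

We write $[n]=\{1,\ldots,n\}$, and $K_n^k$ for the complete $k$-uniform hypergraph (or \emph{$k$-graph}) on $n\ge k$ vertices. The \emph{$s$-shadow} $E^{(s)}(G)$ of a $k$-graph $G$ consists of the $s$-sets that lie in at least one edge of $G$. We say that $G$ \emph{spans} the vertices that lie in its edges.

Given $1\le t<k$, call two distinct edges \emph{neighbors} if they have at least $t$ common vertices. The connected components of this relation on the edges of $G$ are the \emph{$t$-tight components} of $G$. In an edge-coloring, a \emph{monochromatic component} always means a $t$-tight component of a color class. Constants implicit in $O(\cdot)$ depend only on $k$.

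\subsection{Main results}

Let $M(n,r,k,t,s)$ be the largest integer $M$ such that every edge-coloring of $K_n^k$ with at most $r$ colors has a monochromatic component $C$ with $|E^{(s)}(C)|\ge M$. We prove both halves of the result of Lichev and Luo.

\begin{theorem}[Theorem 1.1 in~\cite{LL23}]\label{thm:LB}
If $1\le t<k\le n$, $s\in[k]$ and $r\ge 1$, then
\[M(n,r,k,t,s)\ge r^{-s/(k-t)}\binom ns.\]
\end{theorem}

\begin{theorem}[Theorem 1.2 in~\cite{LL23}]\label{thm:UB}
Let $1\le t<k$, $s\in[k]$ and $\eps>0$. If $r$ is large enough in terms of $k$ and $\eps$, and $n$ is large enough in terms of $k$, $\eps$ and $r$, then
\[M(n,r,k,t,s)\le (1+\eps)\,r^{-s/(k-t)}\binom ns.\]
\end{theorem}

\paragraph{Outline of the proofs.}
The idea behind Theorem~\ref{thm:UB} is to place the vertices in the plane $\F_q^2$, pass a polynomial of degree less than $k$ through each edge, and use its top $k-t$ coefficients as the color. Neighbors of the same color then have the same polynomial. So there are $q^{k-t}$ colors, and every monochromatic component lies on a curve that carries about a $1/q$ fraction of the vertices. These are the desired parameters.

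This fails for edges with two vertices on a vertical line. Such edges are rare, but for $t\ge2$ they include all edges through certain $t$-sets, so a few extra colors cannot accommodate them. We therefore use $\binom k2+1$ placements, with independent random heights and \emph{one common palette}. Each edge is colored in the first placement in which it has no vertical pair. An edge has few neighbors that use a later placement, so it is unlikely to share a color with one of them. The edges that do are rare at \emph{every} $t$-set, and can be recolored greedily with $o(q^{k-t})$ new colors.

This construction (Lemma~\ref{lem:main}) is our contribution, and its ingredients are familiar. Grouping polynomials by their top coefficients splits a Reed--Solomon code~\cite{RS60} into cosets of a smaller one; for $k=2$ this is Gy\'arf\'as's coloring by slopes. The first coordinates of our placements form a standard perfect hash family. Random point sets in finite geometries were used to build covering designs by Gordon, Kuperberg, Patashnik and Spencer~\cite{GKPS96}.

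The remaining two arguments are shortened versions of those in~\cite{LL23}. We pass to large $n$ by their blow-up, whose analysis simplifies because we only keep track of the vertices spanned by a component. For Theorem~\ref{thm:LB} we use their averaging over components, together with a weak form of the Kruskal--Katona theorem that we prove directly.

\paragraph{Plan of the paper.}
Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:LB}. Section~\ref{sec:upper}, which is independent of it, contains the proof of Theorem~\ref{thm:UB}. Section~\ref{sec:conclusion} discusses the error term.

\section{Lower Bounds}\label{sec:lower}

For a $k$-graph $G$ on a fixed set of $n$ vertices and $0\le j\le k$, put $\rho_j(G)=|E^{(j)}(G)|/\binom nj$. The following inequality goes back to Bollob\'as and Thomason~\cite{BT87}. The induction through links is modeled on Keevash's proof~\cite{Kee08} of Lov\'asz's version of the Kruskal--Katona theorem.

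\begin{lemma}\label{lem:shadow}
If a $k$-graph $G$ has at least one edge, then $\rho_j(G)\ge\rho_k(G)^{j/k}$ for all $0\le j\le k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$, $G'=E^{(k-1)}(G)$ and $\rho=\rho_{k-1}(G)$. For a vertex $v$, view the link $G_v=\{e\setminus\{v\}:v\in e\in G\}$ as a $(k-1)$-graph on the other $n-1$ vertices. Then $a_v=\rho_{k-1}(G_v)$ is the proportion of $k$-sets through $v$ that lie in $G$, and $b_v=\rho_{k-2}(G_v)$ is the proportion of $(k-1)$-sets through $v$ that lie in $G'$. Their averages over $v$ are $\rho_k(G)$ and $\rho$, respectively.

If $a_v>0$, induction gives $b_v\ge a_v^{(k-2)/(k-1)}\ge a_v$. Since also $G_v\subseteq G'$, the density of $G'$ is at least $a_v$ both among the sets through $v$ and among those avoiding $v$. Hence $a_v\le\rho$, and
\[a_v=a_v^{1/(k-1)}a_v^{(k-2)/(k-1)}\le\rho^{1/(k-1)}b_v.\]
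The resulting bound also holds if $a_v=0$, and averaging it gives $\rho_k(G)\le\rho^{k/(k-1)}$. For $j<k$, induction applied to $G'$ now yields $\rho_j(G)=\rho_j(G')\ge\rho^{j/(k-1)}\ge\rho_k(G)^{j/k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Consider the $t$-tight components $C$ of a largest color class, each viewed as a $k$-graph on all $n$ vertices. We have $\sum_C\rho_k(C)\ge 1/r$. Their $t$-shadows are disjoint, so $\sum_C\rho_t(C)\le1$. Hence, by Lemma~\ref{lem:shadow}, some $C$ satisfies
\[r\rho_k(C)\ge\rho_t(C)\ge\rho_k(C)^{t/k}.\]
Thus $\rho_k(C)^{1/k}\ge r^{-1/(k-t)}$, and the same lemma gives $\rho_s(C)\ge r^{-s/(k-t)}$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Throughout this section we fix $1\le t<k$ and write $d=k-t$. We first color a complete $k$-graph of one convenient order, and then blow it up.

\subsection{\texorpdfstring{Upper bounds for fixed $n$}{Upper bounds for fixed n}}

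We use two standard tail bounds.

\begin{lemma}\label{lem:tails}
Let $a>0$.
\begin{enumerate}
\item[(a)] \textup{(Chernoff; see Theorem 2.1 in~\cite{JLR00}.)} If $Z$ is binomial with mean $\mu\ge a$, then
\[\Pr(Z\ge\mu+a)\le\exp\bigl(-a^2/(3\mu)\bigr).\]
\item[(b)] \textup{(McDiarmid~\cite{McD89}.)} If $Z$ is a function of at most $N$ independent random variables, and changing any one of them changes $Z$ by at most $b$, then
\[\Pr(Z\ge\mathbb EZ+a)\le\exp\bigl(-2a^2/(Nb^2)\bigr).\]
\end{enumerate}
\end{lemma}

For a prime $q$, let $\mathcal P$ be the set of polynomials in $\F_q[z]$ of degree less than $k$. The \emph{head} of $P\in\mathcal P$ is the vector in $\F_q^d$ formed by its coefficients of $z^t,\ldots,z^{k-1}$. Lagrange interpolation for the remaining $t$ coefficients shows that
\begin{equation}\label{eq:interp}
\text{exactly one $P\in\mathcal P$ has a given head and given values at $t$ given distinct points.}
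\end{equation}

\begin{lemma}\label{lem:main}
Let $q$ be a sufficiently large prime, $h=\lceil q^{1/(4k)}\rceil$ and $N=hq$. Then $K_N^k$ has an edge-coloring with at most $q^d+O(q^{d-1/12})$ colors in which every monochromatic component spans at most $h+h^{2/3}$ vertices.
\end{lemma}

\begin{proof}
\emph{Levels.} Take the vertex set to be $X=\F_q\times[h]$. Let $L=\binom k2+1$, and for $i\in[L]$ define
\[x_i\colon X\to\F_q,\qquad x_i(a,b)=a+ib.\]
Each $x_i$ takes every value exactly $h$ times. As $h,L<q$, two distinct vertices have the same image under at most one $x_i$. An edge contains only $L-1$ pairs, so some $x_i$ is injective on it. We call the least such $i$ the \emph{level} of the edge.

Every edge $e$ has at most
\[A=2^kkhN^{d-1}\]
neighbors of higher level. Indeed, let $e$ have level $i$ and let $f$ be such a neighbor. Then $f$ contains a $t$-set $T\subseteq e$, and $x_i$ is injective on $T$ but not on $f$. So some $v\in f\setminus T$ has the same image under $x_i$ as another vertex of $f$. There are at most $2^k$ choices for $T$, then at most $N^{d-1}$ for $f\setminus\{v\}$, and then at most $kh$ for $v$.

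\medskip\noindent
\emph{The random coloring.} Choose $y_i(v)\in\F_q$ independently and uniformly for all $i\in[L]$ and $v\in X$. For $i\in[L]$ and $P\in\mathcal P$, put
\[B_{i,P}=\{v\in X: P(x_i(v))=y_i(v)\}.\]
By interpolation, an edge $e$ of level $i$ lies in $B_{i,P}$ for a unique $P=P_e\in\mathcal P$. Color $e$ by the head of $P_e$. Call $e$ \emph{spoiled} if it has a neighbor of higher level with the same color.

Set $D=q^{2/3}N^{d-1}$. We claim that, with positive probability,
\begin{enumerate}
\item[(i)] every set $B_{i,P}$ has at most $h+h^{2/3}$ elements, and
\item[(ii)] every $t$-set lies in at most $2D$ spoiled edges of each level.
\end{enumerate}
Each $|B_{i,P}|$ is binomial with mean $N/q=h$. By Lemma~\ref{lem:tails}(a), it violates~(i) with probability at most $\exp(-h^{1/3}/3)$.

For~(ii), fix a $t$-set $T$ and a level $i$, and let $Z$ count the spoiled edges of level $i$ containing $T$. We may assume that $x_i$ is injective on $T$, since otherwise $Z=0$. Condition on all the random values except the $y_i(v)$ with $v\notin T$. This fixes the colors of all edges of level higher than $i$. For an edge $e\supseteq T$ of level $i$, the polynomial $P_e$ is uniform among those $P\in\mathcal P$ with $T\subseteq B_{i,P}$, so by~\eqref{eq:interp} the color of $e$ is uniform in $\F_q^d$. Thus $e$ is spoiled with probability at most $A/q^d$. Since $h^{d+1}\le h^k=O(q^{1/4})$, the conditional expectation of $Z$ is at most
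\[N^d\cdot\frac{A}{q^d}=2^kkh^{d+1}N^{d-1}\le D.\]
Changing one value $y_i(v)$ with $v\notin T$ changes $Z$ by at most the number of edges containing $T\cup\{v\}$, which is at most $N^{d-1}$. Lemma~\ref{lem:tails}(b) gives
\[\Pr(Z\ge2D)\le\exp(-2q^{4/3}/N)=\exp(-2q^{1/3}/h)\le\exp(-q^{1/6}).\]
This holds for every outcome of the conditioning, and hence unconditionally. There are $Lq^k$ pairs $(i,P)$ and at most $LN^t$ pairs $(i,T)$, while both failure probabilities decay faster than any power of $q$. A union bound proves the claim.

\medskip\noindent
\emph{Recoloring.} Fix an outcome satisfying (i) and~(ii). By~(ii), every edge has at most $2^{k+1}LD$ spoiled neighbors. We can therefore recolor the spoiled edges greedily, using at most
\[2^{k+1}LD+1=O(h^{d-1}q^{d-1/3})=O(q^{d-1/12})\]
new colors, so that spoiled neighbors receive different colors. A component in a new color is then a single edge, and spans $k\le h$ vertices.

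Now consider two unspoiled neighbors $e$ and $f$ of the same color. They have the same level $i$, as otherwise the one of lower level would be spoiled. The polynomials $P_e$ and $P_f$ have the same head and agree on $x_i(e\cap f)$, a set of at least $t$ points. Hence $P_e=P_f$ by~\eqref{eq:interp}. It follows that all edges of a component in an old color have the same level $i$ and the same polynomial $P$. The component thus lies inside $B_{i,P}$, and~(i) completes the proof.
\end{proof}

\subsection{\texorpdfstring{Upper bounds for large $n$}{Upper bounds for large n}}

The next lemma uses the blow-up from Section~3.2 of~\cite{LL23}, in which an edge that meets fewer than $k$ parts is padded with reserved vertices.

\begin{lemma}\label{lem:blowup}
Let $n\ge N\ge k$. Suppose that $K_N^k$ has an edge-coloring $\boldc_0$ in which every monochromatic component spans at most $m$ vertices. Then $K_n^k$ has an edge-coloring from the same palette in which every monochromatic component spans at most $m\lceil n/(N-k+1)\rceil$ vertices.
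\end{lemma}

\begin{proof}
Reserve vertices $w_1,\ldots,w_{k-1}$ of $K_N^k$. Let $\pi$ map $[n]$ to the other vertices, with every fiber of size at most $\lceil n/(N-k+1)\rceil$. For $S\subseteq[n]$ with $|S|\le k$, put
\[\varphi(S)=\pi(S)\cup\{w_j:1\le j\le |S|-|\pi(S)|\}.\]
The map $\varphi$ preserves sizes. It also preserves inclusions, because adding a vertex to $S$ cannot decrease $|S|-|\pi(S)|$. Hence any two edges $e,f$ of $K_n^k$ satisfy
\[|\varphi(e)\cap\varphi(f)|\ge|\varphi(e\cap f)|=|e\cap f|.\]
Give $e$ the color $\boldc_0(\varphi(e))$. By this inequality, $\varphi$ maps each monochromatic component $C$ into a single monochromatic component of $\boldc_0$. The vertices spanned by $C$ therefore lie in at most $m$ fibers of~$\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Choose $\delta\in(0,1)$ with $(1+\delta)^{4k}\le1+\eps$. For large $r$, the prime number theorem provides a prime $q$ with
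\[(1+\delta)^{-2}r^{1/d}\le q\le(1+\delta)^{-1}r^{1/d}.\]
Let $h$ and $N$ be as in Lemma~\ref{lem:main}. If $r$ is large enough, the coloring from that lemma uses at most $(1+\delta)q^d\le r$ colors, and $(h+h^{2/3})/(N-k+1)\le(1+\delta)/q$. For every $n\ge N/\delta$, Lemma~\ref{lem:blowup} then gives an $r$-coloring of $K_n^k$ in which the number $u$ of vertices spanned by any monochromatic component $C$ satisfies
\[u\le(h+h^{2/3})\left\lceil\frac{n}{N-k+1}\right\rceil\le(1+\delta)^2\,\frac nq\le(1+\delta)^4r^{-1/d}n.\]
Since $u\le n$, we conclude that
\[|E^{(s)}(C)|\le\binom us\le\Bigl(\frac un\Bigr)^s\binom ns\le(1+\eps)\,r^{-s/(k-t)}\binom ns.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The construction also gives a polynomially small error term. Baker, Harman and Pintz~\cite{BHP01} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. Put $R=r^{1/(k-t)}$ and apply this with $x=R-KR^{11/12}$, where $K=K(k)$ is a large constant. We obtain a prime $q=(1-O(R^{-1/12}))R$ for which Lemma~\ref{lem:main} uses at most $r$ colors. For large $n$, each monochromatic component of the blow-up spans at most $(1+O(h^{-1/3}))n/q$ vertices. Hence the factor $1+\eps$ in Theorem~\ref{thm:UB} may be replaced by
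\[1+O\bigl(r^{-1/(12k(k-t))}\bigr).\]

We have not optimized this exponent. For $t=1$, the affine spaces of~\cite{FG91} give the factor $1+O(r^{-1/(k-1)})$ for infinitely many $r$, which suggests the following question.

\begin{problem}
Let $2\le t<k$. Does Theorem~\ref{thm:UB} hold for infinitely many $r$ with $1+O(r^{-1/(k-t)})$ in place of $1+\eps$?
\end{problem}

\end{document}
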